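\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Similarity of finite convolution operators]{Similarity of finite convolution operators:\\ classification, criteria,\\ and the role of the endpoints}
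\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two Volterra convolution operators on $L^2(0,1)$ are similar, provided that one of them is cyclic. In particular, we characterize the convolution operators similar to the Riemann--Liouville operator $J^\alpha$, $\re\alpha>0$, with no a priori assumption on the kernel $k$. Similarity holds if and only if $\alpha^{-1}(1-x)(D^{\alpha+1}k-\delta')$ agrees, for $x<1$, with the inverse Laplace transform of a holomorphic function having bounded real part in the right half-plane. The intertwining operators are given explicitly. Examples show that the origin, the interior of the interval and the right endpoint admit different singularities of the kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and earlier work}
This paper deals with the similarity problem for finite convolution operators
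\[
(K_kf)(x)=\int_0^x k(x-t)f(t)\,dt,\qquad f\in L^2(0,1).
\]
For $k\in L^1(0,1)$ these operators are compact and quasinilpotent, so the spectrum does not distinguish between them. The basic examples are the integration operator $J$, with kernel $j=1$, and its powers $J^\alpha$, $\re\alpha>0$, with kernels $j_\alpha(x)=x^{\alpha-1}/\Gamma(\alpha)$. The problem is to decide, in terms of $k$, whether $K_k$ is similar to $J^\alpha$ and, more generally, whether two such operators are similar to each other.

The reduction of Volterra operators to powers of $J$ originates in the work of Sakhnovich \cite{Sak} and Kalisch \cite{Kal} in 1957. It was continued by Freeman \cite{Fre} and Osher \cite{Osh}. Frankfurt and Rovnyak \cite{FR,Fra} studied convolution operators through their symbols, which are holomorphic functions in a half-plane. They obtained similarity, under additional hypotheses, when two symbols are asymptotically close. See \cite{FR2} for a survey of this theory and its open problems. Malamud and Tsekanovskii \cite{MT} improved the sufficient conditions for similarity to $J$ and found criteria within a wide class of difference kernels. Malamud \cite{Mal} treated similarity to $J^\alpha$ in $L^p$, and Romashchenko \cite{Rom} did so in Sobolev spaces.

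To our knowledge, the conditions available in $L^2(0,1)$ are either one-sided or are criteria within a class of kernels specified in advance. We know of no criterion for an arbitrary kernel, even for $\alpha=1$. We give such a criterion for every $\alpha$, and we solve the general problem for all cyclic convolution operators, hence for all unicellular ones.

\subsection{Main results and method}
Let $\cD$ be the convolution algebra of distributions on $(-\infty,1)$ supported in $[0,1)$, with unit $\delta$. Let $\cA$ be the set of those $u\in\cD$ for which $K_uf:=u*f$ is a bounded operator on $L^2(0,1)$. Thus $L^1(0,1)\subset\cA$.

Put $\Pi_c=\{s:\re s>c\}$. By a half-plane we always mean a set of this form. If $\varphi$ is holomorphic and of polynomial growth in a half-plane, then $[\varphi]\in\cD$ denotes the restriction to $(-\infty,1)$ of its inverse Laplace transform. Every $u\in\cA$ equals $[\varphi]$ for some $\varphi$ bounded in a half-plane, and any such $\varphi$ is called a \emph{symbol} of $u$. Fractional derivatives are defined by $D^\beta u=[s^\beta]*u$.

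Denote by $\cS$ the set of functions that are holomorphic and have bounded real part in some half-plane. They grow at most logarithmically in any smaller half-plane. Define
\[
\cM=\{\mu\in\cD:\ (1-x)\mu=[h]\ \text{for some $h$ holomorphic in $\Pi_0$ with }\textstyle\sup_{\Pi_0}|\re h|<\infty\}.
\]

\begin{theorem}\label{thm:J}
Let $\re\alpha>0$ and $k\in\cA$. Then $K_k$ is similar to $J^\alpha$ if and only if
\[
\alpha^{-1}\bigl(D^{\alpha+1}k-\delta'\bigr)\in\cM .
\]
\end{theorem}

Membership in $\cM$ can be tested without searching for $h$. By Lemma \ref{lem:M}, it amounts to two conditions: the real part of one explicit Laplace transform is bounded, and one explicit Hankel operator is bounded.

Theorem \ref{thm:J} comes from the following classification. Put
\[
\cE=\{\nu\in\cD:\ \supp\nu\subset[1/2,1),\ (1-x)\nu\in\cA\}.
\]

\begin{theorem}\label{thm:class}
Let $k_0,k\in\cA$, let $\varphi$ be a symbol of $k_0$, and assume that $K_{k_0}$ is cyclic. The following are equivalent.
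\begin{itemize}
\item[(i)] $K_k$ is similar to $K_{k_0}$.
\item[(ii)] There exist $h\in\cS$ and $\nu\in\cE$ such that
\begin{equation}\label{eq:orbit}
k=v+(xv)*\nu,\qquad\text{where}\quad v=[\varphi(s+h(s))].
\end{equation}
\end{itemize}
The implication {\rm (ii)}$\Rightarrow${\rm (i)} does not require cyclicity.
\end{theorem}

Formula \eqref{eq:orbit} is nonlinear in $h$. For regular symbols, such as $s^{-\alpha}(\log s)^\beta$, the set that it describes is nevertheless a real affine space.

\begin{theorem}\label{thm:lin}
In the setting of Theorem \ref{thm:class}, assume that in some half-plane $\varphi'$ has no zeros and $\varphi''/\varphi'=O(|s|^{-\varepsilon})$ for some $\varepsilon>0$. Then $K_k$ is similar to $K_{k_0}$ if and only if
\[
k=k_0+(xk_0)*\mu\qquad\text{for some }\mu\in\cM .
\]
\end{theorem}

The proofs separate the two ends of the interval. In Section \ref{sec:two} we construct two families of similarities. The first changes the variable in the symbol, in the spirit of \cite{FR,Fra}. The second comes from the derivations $u\mapsto(xu)*\nu$. Derivations of this form appear in the description, by Kamowitz and Scheinberg \cite{KS}, of the derivations and automorphisms of the convolution algebra $L^1(0,1)$. In the operator norm their boundedness is governed by a half-plane version of the results of Bourgain \cite{Bou} and Aleksandrov and Peller \cite{AP} on Foguel--Hankel operators.

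The main point, proved in Section \ref{sec:main}, is that these two families suffice. A similarity between cyclic convolution operators carries the truncated shift semigroup to another convolution semigroup. For small times, dividing the latter by the shift leaves a group on $L^2(0,1/2)$. The logarithm of a single member of this group is the function $h$. What remains is supported in $[1/2,1)$, where all convolution products vanish, and is therefore a derivation.

\subsection{Examples and a semigroup criterion}
Section \ref{sec:ex} illustrates Theorem \ref{thm:J}. For instance, the kernel $(1-x)^\beta$, $\re\beta>-1$, gives an operator similar to $J$ exactly when $\re\beta\ge0$. There is also a convex kernel, equal to $1$ on $[0,1/2]$, which gives an operator similar to $J$ on $L^1(0,1)$ but not on $L^2(0,1)$.

Combined with a theorem of Oliva-Maza and Tomilov \cite{OT}, our argument also gives a form of the criterion for $\alpha=1$ that does not mention the kernel. Recall that a semigroup $(T(t))_{t\ge0}$ is \emph{quasi-contractive} if $\|T(t)\|\le e^{\lambda t}$ for some $\lambda\in\RR$ and all $t\ge0$.

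\begin{corollary}\label{cor:sg}
Let $k\in\cA$. Then $K_k$ is similar to $J$ if and only if $K_k$ is injective and $-K_k^{-1}$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ such that
\begin{itemize}
\item[(i)] $(T(t))_{t\ge0}$ is similar to a quasi-contractive semigroup;
\item[(ii)] $\ker T(1/2)=\ran T(1/2)$.
\end{itemize}
\end{corollary}

\section{Preliminaries: kernels, symbols, and supports}

\subsection{Notation and classical facts}
The Laplace transform of $u$ is denoted by $\cL u$ or $\widehat u$, and $\delta_t$ is the unit mass at $t$. Functions on an interval are extended by zero. Multiplication by $x$ is a derivation of $\cD$, and
\[
[\varphi_1\varphi_2]=[\varphi_1]*[\varphi_2],\qquad [\varphi']=-x[\varphi].
\]
The kernel $j_\alpha=[s^{-\alpha}]$ is invertible in $\cD$.

For $0<a\le1$ we define $\cD_a$, $\cA_a$ and $[\varphi]_a$ as above, with $a$ in place of $1$, and we put $\|u\|=\|K_u\|$ for $u\in\cA_a$. We use three classical results.

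\smallskip
\emph{Sarason's theorem} \cite{Sar}. The operators $K_u$, $u\in\cA_a$, form the commutant of $J$ on $L^2(0,a)$. The map $\varphi\mapsto[\varphi]_a$ is a contractive homomorphism of $H^\infty(\Pi_0)$ onto $\cA_a$, with kernel $e^{-as}H^\infty(\Pi_0)$. Since multiplication by $e^{cx}$ preserves $\cA_a$, we also have $[\varphi]_a\in\cA_a$ whenever $\varphi$ is bounded and holomorphic in some half-plane.

\smallskip
\emph{Titchmarsh's convolution theorem.} Put $\ell(u)=\inf\supp u$ for $0\ne u\in\cD_a$, and $\ell(0)=a$. Then
\[
\ell(u*v)=\min\{\ell(u)+\ell(v),a\},\qquad u,v\in\cA_a .
\]
This reduces to the case of functions, since $u*j=K_u1\in L^2(0,a)$ and $\ell(u*j)=\ell(u)$. The reflection $x\mapsto a-x$ carries $K_u^*$ to $K_{\bar u}$, so it follows that
\begin{equation}\label{eq:tit}
\ker K_u=L^2(a-\ell(u),a),\qquad \overline{\ran}\,K_u=L^2(\ell(u),a).
\end{equation}
These two subspaces are nested. Hence the only idempotents in $\cA_a$ are $0$ and $\delta$.

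\smallskip
\emph{Calder\'on's inequality} \cite{Cal}. If $F\in H^1(\Pi_0)$, $F_1,F_2\in H^2(\Pi_0)$ and $F'=F_1'F_2$, then
\begin{equation}\label{eq:cal}
\|F\|_{H^1}\le C\|F_1\|_{H^2}\|F_2\|_{H^2}
\end{equation}
with an absolute constant $C$. Indeed, the area function of $F$ is at most the product of the area function of $F_1$ and the nontangential maximal function of $F_2$.

\subsection{Functions with bounded real part}

\begin{lemma}\label{lem:S}
Let $h$ be holomorphic in $\Pi_c$, $c\ge0$, with $|\re h|\le M$.
\begin{itemize}
\item[(i)] $|h'(s)|\le 2M/(\re s-c)$ in $\Pi_c$, and $h(s)=O(\log(2+|s|))$ in $\Pi_{c+1}$.
\item[(ii)] For every $\chi\in C_c^\infty(\RR)$, the function $\cL(\chi\cL^{-1}h)(s)-\chi(0)h(s+c+2)$ is bounded in $\Pi_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first estimate follows from
\[
h'(s)=\frac1{\pi r}\int_0^{2\pi}\re h(s+re^{i\theta})\,e^{-i\theta}\,d\theta,\qquad 0<r<\re s-c.
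\]
For the second, translate so that $c=0$ and integrate $h'$ along the polygonal line with vertices $1$, $|s|$, $|s|+i\im s$, $s$.

(ii) There is a Schwartz function $\omega$ such that
\[
\chi(x)-\chi(0)e^{-(c+2)x}=\omega(x)\,xe^{-(c+1)x},\qquad x\ge-1.
\]
Write $\omega(x)=\int_\RR w(\xi)e^{i\xi x}\,d\xi$ with $w$ a Schwartz function. The function in question equals $-\int_\RR w(\xi)h'(s+c+1-i\xi)\,d\xi$, which is bounded in $\Pi_0$ by (i).
\end{proof}

\begin{lemma}\label{lem:M}
Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $[0,1/2]$. For $\mu\in\cD$ the following are equivalent.
\begin{itemize}
\item[(i)] $\mu\in\cM$.
\item[(ii)] $\cL(\chi\mu)$ has bounded real part in $\Pi_0$, and $\rho:=(1-\chi)(1-x)\mu\in\cA$.
\item[(iii)] $\mu=[g]+\nu$ for some $g\in\cS$ and $\nu\in\cE$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi_0\in C_c^\infty(\RR)$ be equal to $1$ near $[0,1]$.

(i)$\Rightarrow$(ii): If $(1-x)\mu=[h]$, apply Lemma \ref{lem:S}(ii) to $\chi/(1-x)$ and to $\chi_0-\chi$. These functions take the values $1$ and $0$ at the origin.

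(ii)$\Rightarrow$(iii): Take $g=\cL(\chi\mu)$ and $\nu=(1-\chi)\mu$.

(iii)$\Rightarrow$(i): We have $(1-x)\mu=[g+g']+(1-x)\nu$. By Lemma \ref{lem:S}(i) and Sarason's theorem, this equals $[h]$ for some $h\in\cS$. The function $h_0=\cL(\chi_0\cL^{-1}h)$ satisfies $[h_0]=[h]$, and it has bounded real part in $\Pi_0$ by Lemma \ref{lem:S}(ii).
\end{proof}

After a reflection, $K_\rho$ becomes the Hankel operator with kernel $\rho(1-x-y)$. By the theorems of Nehari and Fefferman, the second condition in (ii) is therefore a BMO condition.

\subsection{Cyclic convolution operators}

\begin{lemma}\label{lem:cyc}
If $k\in\cA$ and $K_k$ is cyclic, then the commutant of $K_k$ is $\{K_u:u\in\cA\}$. The operator $J^\alpha$ is cyclic whenever $\re\alpha>0$.
\end{lemma}

\begin{proof}
Let $f$ be a cyclic vector. Since $L^2(\ell(f),1)$ is invariant, $\ell(f)=0$. Suppose that $Y$ commutes with $K_k$. The identity $f*Yv=(Yf)*v$ holds for $v=K_k^nf$, $n\ge0$, and hence for all $v\in L^2(0,1)$. Therefore
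\[
f*YJv=(Yf)*Jv=J(f*Yv)=f*JYv .
\]
By \eqref{eq:tit}, $YJ=JY$, and Sarason's theorem applies.

Finally, $J^{n\alpha}1=x^{n\alpha}/\Gamma(n\alpha+1)$. These functions, $n\ge0$, are complete in $L^2(0,1)$ by the M\"untz--Sz\'asz theorem.
\end{proof}

\section{Two families of similarities}\label{sec:two}

\subsection{Similarities attached to the origin}

\begin{proposition}\label{prop:h}
For every $h\in\cS$ there are an invertible operator $R_h$ on $L^2(0,1)$ and an automorphism $\theta_h$ of $\cA$ such that
\[
R_hK_uR_h^{-1}=K_{\theta_h(u)},\qquad \theta_h([\varphi])=[\varphi(s+h(s))]
\]
for all $u\in\cA$ and all $\varphi$ bounded and holomorphic in a half-plane.
\end{proposition}

\begin{proof}
Put $\psi(s)=s+h(s)$. By Lemma \ref{lem:S}(i), there are $d$ and $M$ such that $|\re h|\le M$ and $|h'|\le1/2$ on $\overline{\Pi}_d$. For $w\in\Pi_{d+M}$, the map $s\mapsto w-h(s)$ is a strict contraction of $\overline{\Pi}_d$ into itself. Its fixed point $\widetilde\psi(w)$ is holomorphic in $w$, and $\widetilde\psi(w)=w+\widetilde h(w)$ with $\widetilde h=-h\circ\widetilde\psi\in\cS$. Both $\psi\circ\widetilde\psi$ and $\widetilde\psi\circ\psi$ are the identity on $\Pi_{d+2M}$.

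Let $F\in H^2(\Pi_c)$ and $\sigma\ge d':=\max\{d,c+M+2\}$. Since $|\psi(s)-\psi(s')|\ge|s-s'|/2$ on $\overline\Pi_d$, for each $w$ the set $\{\tau\in\RR:|\psi(\sigma+i\tau)-w|<1\}$ has measure at most $4$. The mean value inequality on discs of radius $1$ gives
\[
\int_\RR|F(\psi(\sigma+i\tau))|^2\,d\tau
\le\frac4\pi\iint_{|\re w-\sigma|<M+1}|F(w)|^2\,dA(w)
\le\frac{8(M+1)}\pi\sup_{\sigma'>c}\int_\RR|F(\sigma'+i\tau)|^2\,d\tau .
\]
So $F\mapsto F\circ\psi$ is bounded from $H^2(\Pi_c)$ to $H^2(\Pi_{d'})$.

If $[F]=0$, then $F=e^{-s}F_1$ with $F_1\in H^2(\Pi_c)$. In that case $F\circ\psi=e^{-s}e^{-h}(F_1\circ\psi)$ with $e^{-h}$ bounded, so $[F\circ\psi]=0$. By the Paley--Wiener theorem, the formula
\[
R_h[F]=[F\circ\psi],\qquad F\in\textstyle\bigcup_c H^2(\Pi_c),
\]
therefore defines a bounded operator on $L^2(0,1)$. Its inverse is $R_{\widetilde h}$. Since $(\varphi F)\circ\psi=(\varphi\circ\psi)(F\circ\psi)$, we have $R_hK_{[\varphi]}=K_{[\varphi\circ\psi]}R_h$. The same holds for $\widetilde h$, and the claim follows.
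\end{proof}

\subsection{Similarities attached to the right endpoint}
For $\nu\in\cD$ define a derivation of $\cD$ by
\[
\Delta_\nu(u)=(xu)*\nu .
\]
The next statement is essentially a continuous version of the results of \cite{Bou,AP}. As in \cite{AP}, necessity is obtained by factoring derivatives of $H^1$ functions. We give a full proof, since we need the statement for distributions on an interval.

\begin{proposition}\label{prop:nu}
Let $\nu\in\cD$ be supported in $[1/2,1)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\nu\in\cE$.
\item[(ii)] The operator $X_\nu f=\nu*(xf)$ is bounded on $L^2(0,1)$.
\item[(iii)] $\Delta_\nu$ is a bounded map from $\cA$ to $\cA$.
\end{itemize}
In this case $I+X_\nu$ is invertible, and for all $u\in\cA$ we have $u*\nu\in\cE$ and
\begin{equation}\label{eq:X}
(I+X_\nu)K_u(I+X_\nu)^{-1}=K_{u+\Delta_\nu(u)} .
\end{equation}
\end{proposition}

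\begin{proof}
For $w\in\cD$ and $F\in C^\infty(\RR)$ with $\supp F\subset(0,\infty)$, put $\Lambda_w(F)=\langle w,F(1-\cdot)\rangle$. This is well defined, because the two supports meet in a compact subset of $(-\infty,1)$. For every distribution $v$ on $\RR$ supported in $[0,\infty)$,
\begin{equation}\label{eq:Lam}
\Lambda_{(1-x)w}(F)=\Lambda_w(xF),\qquad \Lambda_{w*v}(F)=\Lambda_w(v*F).
\end{equation}
In particular,
\begin{equation}\label{eq:form}
\Lambda_w(f*g)=\int_0^1(w*f)(x)\,g(1-x)\,dx,\qquad f,g\in C_c^\infty(0,1).
\end{equation}
Thus $w\in\cA$ if and only if this bilinear form is bounded on $L^2\times L^2$.

\smallskip
(i)$\Rightarrow$(ii): Let $(1-x)\nu=[\varphi]$ with $\varphi\in H^\infty(\Pi_0)$. Given $f,g\in C_c^\infty(0,1)$, put
\[
F=x^{-1}\bigl((xf)*g\bigr)\in C_c^\infty(0,\infty).
\]
Then $\widehat F'=\widehat f'\,\widehat g$. By \eqref{eq:Lam}, \eqref{eq:form} and Fourier inversion,
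\[
\int_0^1(X_\nu f)(x)\,g(1-x)\,dx=\Lambda_\nu(xF)=\Lambda_{[\varphi]}(F)=\frac1{2\pi}\int_\RR e^{i\tau}\varphi(i\tau)\widehat F(i\tau)\,d\tau .
\]
By \eqref{eq:cal}, the modulus of this is at most a constant times $\|\varphi\|_\infty\|f\|_2\|g\|_2$. The map $f\mapsto\nu*(xf)$ is continuous from $L^2(0,1)$ to distributions, so (ii) follows.

\smallskip
(ii)$\Rightarrow$(iii): Since $x(u*f)=(xu)*f+u*(xf)$,
\begin{equation}\label{eq:comm}
\Delta_\nu(u)*f=(X_\nu K_u-K_uX_\nu)f,\qquad u\in\cA,\ f\in L^2(0,1).
\end{equation}

\smallskip
(iii)$\Rightarrow$(i): Let $N$ be the norm of $\Delta_\nu$. Fix $\eta\in C_c^\infty(0,\infty)$ with $\eta\ge0$ and $\int\eta=1$. Define a symmetric bilinear form on $L^2(0,\infty)$ by
\[
B(f,g)=\Lambda_\nu\bigl(\eta*(x(f*g))\bigr).
\]
Let $\mathcal C$ be the convex cone of those $g\in L^2(0,\infty)$ for which $\re\widehat g\ge0$ in $\Pi_0$.

Take $0\ne g\in\mathcal C$ and put $G=\widehat g$. Then $\re G>0$, so principal powers of $G$ are defined, and $|G^{\pm i}|\le e^{\pi/2}$. Define $u$ and $f$ by $\widehat u=G^{i}$ and $\widehat f=G^{1-i}$. Then $\|[G^i]\|\le e^{\pi/2}$ and $\|f\|_2\le e^{\pi/2}\|g\|_2$. The identity $(G^i)'\,G^{1-i}\,G=\frac i2(G^2)'$ says that
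\[
(xu)*f*g=\tfrac i2\,x(g*g).
\]
Hence, with $w=\Delta_\nu([G^i])\in\cA$, formula \eqref{eq:Lam} gives
\[
\tfrac12|B(g,g)|=|\Lambda_{w*f}(\eta*g)|=\Bigl|\int_0^1(w*f)(x)\,(\eta*g)(1-x)\,dx\Bigr|\le e^{\pi}N\|g\|_2^2 .
\]
If $f,g\in\mathcal C$ are unit vectors, then $2B(f,g)=B(f+g,f+g)-B(f,f)-B(g,g)$ yields $|B(f,g)|\le6e^\pi N$.

The map $G\mapsto\sqrt2\,\re G|_{i\RR}$ is a real-linear isometry of $H^2(\Pi_0)$ onto the space of real functions in $L^2(i\RR)$, and $\re G$ is the Poisson integral of its boundary values. Taking positive and negative parts, we can write each $g\in L^2(0,\infty)$ as $g_+-g_-$ with $g_\pm\in\mathcal C$ and $\|g_\pm\|_2\le\|g\|_2$. Therefore
\[
|B(f,g)|\le24e^\pi N\|f\|_2\|g\|_2,\qquad f,g\in L^2(0,\infty).
\]
Now let the support of $\eta$ shrink to $0$. For $f,g\in C_c^\infty(0,1)$, the value $B(f,g)$ tends to $\Lambda_\nu(x(f*g))=\Lambda_{(1-x)\nu}(f*g)$. By \eqref{eq:form}, $(1-x)\nu\in\cA$.

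\smallskip
Finally, assume (i)--(iii). The operator $X_\nu$ maps into $L^2(1/2,1)$ and vanishes on that subspace. Hence $X_\nu K_uX_\nu=0$ for all $u\in\cA$. In particular $(I+X_\nu)^{-1}=I-X_\nu$, and \eqref{eq:X} follows from \eqref{eq:comm}. Moreover,
\[
(1-x)(u*\nu)=u*\bigl((1-x)\nu\bigr)-\Delta_\nu(u)\in\cA ,
\]
so $u*\nu\in\cE$.
\end{proof}

\section{Classification: combining the two families}\label{sec:main}

\subsection{The structure of a similarity}
The following proposition is the main step. Its hypotheses hold for the identity map and are invariant under similarity.

\begin{proposition}\label{prop:main}
Let $\Theta:\cA\to\cA$ be a continuous unital algebra homomorphism such that
\begin{itemize}
\item[(a)] $K_{\Theta(j)}$ is injective;
\item[(b)] the kernel of $K_{\Theta(\delta_{1/2})}$ equals its range.
\end{itemize}
Then $\Theta=(\id+\Delta_\nu)\circ\theta_h$ for some $h\in\cS$ and $\nu\in\cE$.
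\end{proposition}

\begin{proof}
Let $\cI=\{u\in\cA:\ell(u)\ge1/2\}$. This is an ideal, and the product of any two of its elements is zero.

\smallskip
\emph{Step 1: the image of the shift semigroup.}
Put $e_t=\Theta(\delta_t)$ and $T(t)=K_{e_t}$ for $t\ge0$. This is a bounded semigroup. By (a) and \eqref{eq:tit}, $\ell(\Theta(j))=0$ and $K_{\Theta(j)}$ has dense range. The map $t\mapsto\delta_t*j$ is continuous in $L^1(0,1)$, hence in $\cA$. So $t\mapsto T(t)K_{\Theta(j)}$ is norm continuous, and $T$ is strongly continuous.

For $u\in L^1(0,1)$ we have $u*j=\int_0^1u(t)\,\delta_t*j\,dt$, a Bochner integral in $\cA$. Applying $\Theta$ and using again that $K_{\Theta(j)}$ has dense range, we obtain
\begin{equation}\label{eq:int}
K_{\Theta(u)}f=\int_0^1u(t)\,T(t)f\,dt,\qquad u\in L^1(0,1),\ f\in L^2(0,1).
\end{equation}

By (b) and \eqref{eq:tit}, $\ell(e_{1/2})=1/2$ and
\begin{equation}\label{eq:half}
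\ker T(1/2)=\ran T(1/2)=L^2(1/2,1).
\end{equation}
By Titchmarsh's theorem, $t\mapsto\ell(e_t)$ is nondecreasing and additive on $[0,1/2]$. Hence $\ell(e_t)=t$ for $0\le t\le1/2$.

\smallskip
\emph{Step 2: the function $h$.}
For $0\le t\le1/2$ let $g_t\in\cD_{1/2}$ be the restriction of $e_t(\cdot+t)$ to $(-\infty,1/2)$. The operator $G(t)=K_{g_t}$ on $L^2(0,1/2)$ is given by
\[
(G(t)f)(x)=(T(t)f)(x+t),\qquad 0<x<1/2 .
\]
So $g_t\in\cA_{1/2}$ and $G$ is strongly continuous. Translating the identity $e_{t+t'}=e_t*e_{t'}$, we get $G(t+t')=G(t)G(t')$ for $t+t'\le1/2$.

By \eqref{eq:half}, $G(1/2)$ is invertible, and its inverse commutes with $J$. Sarason's theorem gives $\varphi_1,\varphi_2\in H^\infty(\Pi_0)$ such that
\[
g_{1/2}=[\varphi_1]_{1/2},\qquad \varphi_1\varphi_2-1\in e^{-s/2}H^\infty(\Pi_0).
\]
Thus $|\varphi_1|$ is bounded above and away from zero in some half-plane. There we can write $\varphi_1=e^{-h/2}$ with $h\in\cS$.

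For $t\in\RR$ let $E(t)$ be the operator on $L^2(0,1/2)$ with kernel $[e^{th}]_{1/2}$. By Plancherel's theorem and dominated convergence, $E$ is a $C_0$-group. The family $P(t)=E(t)G(t)$, $0\le t\le1/2$, is strongly continuous, satisfies the semigroup law, and has $P(0)=P(1/2)=I$. It therefore extends to a $C_0$-group of period $1/2$. Its Fourier coefficients
\[
P_n=2\int_0^{1/2}e^{-4\pi int}P(t)\,dt,\qquad n\in\mathbb Z,
\]
defined by strong integrals, satisfy $P(t)P_n=e^{4\pi int}P_n$. They are idempotents commuting with $J$, and they are not all zero. Since $\cA_{1/2}$ has only trivial idempotents, $P_n=I$ for some $n$. So $P(t)=e^{4\pi int}I$. Replacing $h$ by $h-4\pi in$, we arrive at
\[
g_t=[e^{-th}]_{1/2},\qquad 0\le t\le1/2 .
\]

\smallskip
\emph{Step 3: comparison with $\theta_h$.}
We have $\theta_h(\delta_t)=\delta_t*[e^{-th}]$. By Step 2, $e_t-\theta_h(\delta_t)$ vanishes on $(-\infty,t+1/2)$ for $0\le t\le1/2$. In particular it belongs to $\cI$, and $e_{1/2}=\theta_h(\delta_{1/2})\in\cI$. For $1/2\le t\le1$ it follows that
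\[
e_t-\theta_h(\delta_t)=e_{1/2}*\bigl(e_{t-1/2}-\theta_h(\delta_{t-1/2})\bigr)=0 .
\]
The map $\theta_h$ is implemented by a similarity, so it satisfies (a) and (b), and hence the analogue of \eqref{eq:int}. Subtracting the two formulas, we see that $\Theta(u)-\theta_h(u)\in\cI$ for $u\in L^1(0,1)$.

For arbitrary $u\in\cA$ we have $u*j\in L^2(0,1)$, so
\[
(\Theta(u)-\theta_h(u))*\Theta(j)=\bigl(\Theta(u*j)-\theta_h(u*j)\bigr)+\theta_h(u)*\bigl(\theta_h(j)-\Theta(j)\bigr)\in\cI .
\]
Since $\ell(\Theta(j))=0$, Titchmarsh's theorem gives $\Theta(u)-\theta_h(u)\in\cI$.

\smallskip
\emph{Step 4: the distribution $\nu$.}
By Step 3, $\Delta:=\Theta\circ\theta_h^{-1}-\id$ is a bounded linear map from $\cA$ to $\cI$. As $\id+\Delta$ is multiplicative and products in $\cI$ vanish, $\Delta$ is a derivation.

Put $\nu=D^2\Delta(j)\in\cD$. This distribution is supported in $[1/2,1)$. Since $xj=j*j$, we have $\Delta_\nu(j)=\Delta(j)$. The derivations $\Delta$ and $\Delta_\nu$ thus agree on all convolution powers of $j$, and hence on all polynomials in $x$. Both are continuous from $L^1(0,1)$ to distributions, so they agree on $L^1(0,1)$. For $u\in\cA$ we then get
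\[
\Delta(u)*j=\Delta(u*j)-u*\Delta(j)=\Delta_\nu(u*j)-u*\Delta_\nu(j)=\Delta_\nu(u)*j .
\]
Since $j$ is invertible in $\cD$, $\Delta=\Delta_\nu$ on $\cA$. By Proposition \ref{prop:nu}, $\nu\in\cE$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(ii)$\Rightarrow$(i): Formula \eqref{eq:orbit} says that $k=(\id+\Delta_\nu)(\theta_h(k_0))$. By Propositions \ref{prop:h} and \ref{prop:nu}, $K_k=RK_{k_0}R^{-1}$ with $R=(I+X_\nu)R_h$.

(i)$\Rightarrow$(ii): Let $K_k=RK_{k_0}R^{-1}$. Both operators are cyclic, so by Lemma \ref{lem:cyc} both have commutant $\{K_u:u\in\cA\}$. Hence $K_{\Theta(u)}=RK_uR^{-1}$ defines a continuous automorphism $\Theta$ of $\cA$. It satisfies (a) and (b), and $\Theta(k_0)=k$. Proposition \ref{prop:main} gives \eqref{eq:orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Fix $q\in\cS$. Suppose that $\re s$ is large and $|z-q(s)|\le1$. Then $\re z$ is bounded and, by Lemma \ref{lem:S}(i), $z=O(\log|s|)$. The segment from $s$ to $s+z$ thus stays in the half-plane where the hypothesis holds, and its points have modulus at least $|s|/2$. Integrating $\varphi''/\varphi'$ along it, we obtain
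\begin{equation}\label{eq:ratio}
\frac{\varphi'(s+tz)}{\varphi'(s)}=1+O(|s|^{-\varepsilon}\log|s|),\qquad 0\le t\le1 .
\end{equation}
Consequently,
\begin{equation}\label{eq:Fs}
F_s(z):=\frac{\varphi(s+z)-\varphi(s)}{\varphi'(s)}=z+O(|s|^{-\varepsilon}\log^2|s|).
\end{equation}
Both error terms tend to zero uniformly as $\re s\to\infty$.

Consider the following relation between two functions $h$ and $g$ in a half-plane:
\begin{equation}\label{eq:hg}
\varphi(s+h(s))=\varphi(s)-\varphi'(s)g(s).
\end{equation}
If $h\in\cS$ is given, then \eqref{eq:Fs} with $q=h$ shows that $g+h$ is bounded in a half-plane, so $g\in\cS$. Conversely, let $g\in\cS$ be given and take $q=-g$. By \eqref{eq:Fs} and Rouch\'e's theorem, for large $\re s$ the equation $F_s(z)=-g(s)$ has exactly one root $z=h(s)$ in the disc $|z+g(s)|<1$, and this root is simple. It depends holomorphically on $s$. So $h\in\cS$ and \eqref{eq:hg} holds.

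For such a pair $h,g$ put
\[
v=[\varphi(s+h(s))],\qquad w(s)=(1+h'(s))\,\frac{\varphi'(s+h(s))}{\varphi'(s)} .
\]
By \eqref{eq:ratio} and Lemma \ref{lem:S}(i), $w\to1$ uniformly as $\re s\to\infty$. Hence $[w]$ is invertible in $\cA$, and $[w]*\cE=\cE$ by Proposition \ref{prop:nu}. Since $xk_0=-[\varphi']$, we have $v=k_0+(xk_0)*[g]$ and $xv=(xk_0)*[w]$. Therefore
\[
v+(xv)*\nu=k_0+(xk_0)*\bigl([g]+[w]*\nu\bigr).
\]
As $h$ runs through $\cS$ and $\nu$ through $\cE$, the distribution $[g]+[w]*\nu$ runs through $\cM$, by Lemma \ref{lem:M}. It remains to apply Theorem \ref{thm:class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
The operator $J^\alpha$ is cyclic by Lemma \ref{lem:cyc}. Its symbol $\varphi(s)=s^{-\alpha}$ satisfies $\varphi''/\varphi'=-(\alpha+1)/s$, so Theorem \ref{thm:lin} applies. Since $xj_\alpha=\alpha j_{\alpha+1}$, the equation $k=j_\alpha+(xj_\alpha)*\mu$ has the unique solution $\mu=\alpha^{-1}(D^{\alpha+1}k-\delta')$ in $\cD$.
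\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sg}]
The conditions are necessary, because $-J^{-1}$ generates the contraction semigroup $(K_{\delta_t})_{t\ge0}$, which satisfies (ii).

Conversely, (ii) gives $T(1)=0$, and so $K_k=\int_0^1T(t)\,dt$. By \cite[Theorem 1.4]{OT}, a $C_0$-semigroup on a Hilbert space is similar to a contraction semigroup whenever it satisfies (i) and $T(\tau)$ is similar to a contraction for one $\tau>0$. This applies with $\tau=1$.

A nilpotent contraction semigroup is completely non-unitary. The Sz.-Nagy--Foias calculus \cite[Chapter III]{SNF} therefore provides a bounded unital homomorphism on $H^\infty(\Pi_0)$ which sends $e^{-ts}$ to $T(t)$ and $(1-e^{-s})/s$ to $K_k$. Its values commute with $J$, since the operators $T(t)$ do, and it vanishes on $e^{-s}H^\infty(\Pi_0)$. By Sarason's theorem it induces a continuous unital homomorphism $\Theta:\cA\to\cA$ with $\Theta(j)=k$ and $K_{\Theta(\delta_t)}=T(t)$. Proposition \ref{prop:main} gives $k=(\id+\Delta_\nu)(\theta_h(j))$, so $K_k$ is similar to $J$.
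\end{proof}

\section{Similarity and its failure for concrete kernels}\label{sec:ex}

In this section $\alpha=1$ and $\mu=D^2k-\delta'$, and $\chi$ is as in Lemma \ref{lem:M}.

\begin{example}[A singularity at the origin]
Let $k(x)=1+cx\log x$ with $c\in\mathbb C$. Then $\mu=[m]$, where $m(s)=c(1-\gamma-\log s)$ and $\gamma$ is Euler's constant. If $\re c=0$, then $m\in\cS$, so $\mu\in\cM$.

Conversely, suppose that $\mu=[g]+\nu$ as in Lemma \ref{lem:M}(iii). Then $\cL^{-1}(m-g)$ is supported in $[1/2,\infty)$, so $m-g$ tends to zero along the positive axis. This forces $\re c=0$. Thus $K_k$ is similar to $J$ if and only if $\re c=0$.
\end{example}

\begin{example}[An interior singularity]
Let $k(x)=1+\int_0^x\log|t-\frac12|\,dt$. Then $\mu$ is the sum of $-(\log2)\delta$ and the principal value of $(x-\frac12)^{-1}$ on $(0,1)$. This distribution has bounded Fourier transform, so $\mu\in\cA\subset\cM$. Hence $K_k$ is similar to $J$, although $k'$ is unbounded near $1/2$.
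\end{example}

\begin{example}[A singularity at the right endpoint]
Let $k(x)=(1-x)^\beta$ with $\re\beta>-1$. Then
\[
\mu=-\beta\delta+\beta(\beta-1)(1-x)^{\beta-2},
\]
and $\chi\mu$ is a finite measure. For $\beta=0$ and $\beta=1$ we have $\mu\in\cA$. Otherwise, by Lemma \ref{lem:M}, $\mu\in\cM$ if and only if $w=(1-x)^{\beta-1}\in\cA$.

The form \eqref{eq:form} is now $\iint_{x+y<1}(x+y)^{\beta-1}f(x)g(y)\,dx\,dy$. If $\re\beta\ge0$, it is bounded by Hilbert's inequality. If $\re\beta<0$, choose $f_0\in C_c^\infty(0,1)$ with $c_0:=\int y^{\beta-1}(f_0*f_0)(y)\,dy\ne0$. For $f=g=r^{-1/2}f_0(\cdot/r)$ and $r<1/2$, the form equals $c_0r^\beta$, so it is unbounded. Thus $K_k$ is similar to $J$ if and only if $\re\beta\ge0$.
\end{example}

\begin{example}[A lacunary kernel]\label{ex:lac}
This example uses lacunarity in the manner of Foguel \cite{Fog} and Packel \cite{Pac}. Let
\[
k(x)=1+\sum_{n\ge1}2^n\bigl(x-1+2^{-n}\bigr)_+,\qquad\text{so that}\qquad \mu=\sum_{n\ge1}2^n\delta_{1-2^{-n}} .
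\]
The kernel $k$ is convex, integrable and equal to $1$ on $[0,1/2]$. We have $(1-x)\mu=\sum_n\delta_{1-2^{-n}}$. If $f$ is supported in $(0,2^{-N})$, then each of the first $N-1$ translates of $f$ in $((1-x)\mu)*f$ is supported in $(0,1)$ and is disjoint from all the others. So the norm of the sum is at least $\sqrt{N-1}\,\|f\|_2$. Hence $(1-x)\mu\notin\cA$. Since $\chi\mu$ is a finite measure, Lemma \ref{lem:M} shows that $K_k$ is not similar to $J$ on $L^2(0,1)$.

On the other hand, $t\,\mu([0,1-t))\le2$ for $0<t<1$, which is the type of condition appearing in \cite{KS}. It shows that $X_\mu$ is bounded on $L^1(0,1)$. The computation leading to \eqref{eq:X} then proves that $K_k$ is similar to $J$ on $L^1(0,1)$.

The same bound shows that the operators $T(t)$ with kernels $\delta_t+t\,\delta_t*\mu$ have norm at most $3$ on $L^2(0,1)$. They form a semigroup, because $\mu*\mu=0$. It is strongly continuous, because $\mu*f\in L^2(0,1)$ for $f\in C_c^\infty(0,1)$. Moreover, $\int_0^1T(t)\,dt=K_k$ and $T(1/2)=K_{\delta_{1/2}}$. So condition (i) cannot be omitted from Corollary \ref{cor:sg}. The operator $2J$ shows that (ii) cannot be omitted either.
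\end{example}

\section{Concluding remarks}

\subsection{All intertwining operators}
Let $K_{k_0}$ be cyclic, and let $R$ be an invertible operator such that $RK_{k_0}R^{-1}$ is again a convolution operator. The proof of Theorem \ref{thm:class} shows that $R$ induces the same automorphism of $\cA$ as some $(I+X_\nu)R_h$. By Sarason's theorem,
\[
R=(I+X_\nu)R_hK_u,\qquad h\in\cS,\quad \nu\in\cE,\quad u\text{ invertible in }\cA .
\]
Conversely, each such $R$ carries every convolution operator to a convolution operator.

\subsection{The scope of the classification}
Cyclicity cannot be dropped from Theorem \ref{thm:class}. The operators $K_{\delta_{2/3}}$ and $K_{\delta_{3/4}}$ are unitarily equivalent, since each is the direct sum of an infinite-dimensional zero operator and infinitely many nilpotent $2\times2$ Jordan blocks. However, \eqref{eq:orbit} with $k_0=\delta_{2/3}$ forces $\ell(k)=2/3$. We do not classify non-cyclic operators. Nor do we treat $L^p(0,1)$ for $p\ne2$, where Example \ref{ex:lac} shows that the answer can be different.

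\begin{thebibliography}{99}

\bibitem{AP} A. B. Aleksandrov and V. V. Peller, \emph{Hankel operators and similarity to a contraction}, Internat. Math. Res. Notices (1996), no. 6, 263--275.

\bibitem{Bou} J. Bourgain, \emph{On the similarity problem for polynomially bounded operators on Hilbert space}, Israel J. Math. \textbf{54} (1986), 227--241.

\bibitem{Cal} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem{Fog} S. R. Foguel, \emph{A counterexample to a problem of Sz.-Nagy}, Proc. Amer. Math. Soc. \textbf{15} (1964), 788--790.

\bibitem{Fra} R. Frankfurt, \emph{Spectral analysis of finite convolution operators}, Trans. Amer. Math. Soc. \textbf{214} (1975), 279--301.

\bibitem{FR} R. Frankfurt and J. Rovnyak, \emph{Finite convolution operators}, J. Math. Anal. Appl. \textbf{49} (1975), 347--374.

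\bibitem{FR2} R. Frankfurt and J. Rovnyak, \emph{Recent results and unsolved problems on finite convolution operators}, in: Linear Spaces and Approximation, Birkh\"auser, Basel, 1978, 133--150.

\bibitem{Fre} J. M. Freeman, \emph{Volterra operators similar to $J:f(x)\to\int_0^xf(y)\,dy$}, Trans. Amer. Math. Soc. \textbf{116} (1965), 181--192.

\bibitem{Kal} G. K. Kalisch, \emph{On similarity, reducing manifolds, and unitary equivalence of certain Volterra operators}, Ann. of Math. (2) \textbf{66} (1957), 481--494.

\bibitem{KS} H. Kamowitz and S. Scheinberg, \emph{Derivations and automorphisms of $L^1(0,1)$}, Trans. Amer. Math. Soc. \textbf{135} (1969), 415--427.

\bibitem{Mal} M. M. Malamud, \emph{Similarity of Volterra operators and related problems in the theory of differential equations of fractional orders}, Tr. Mosk. Mat. Obs. \textbf{55} (1994), 73--148.

\bibitem{MT} M. M. Malamud and E. R. Tsekanovskii, \emph{Criteria of linear equivalence of Volterra operators in the scale $L_p[0,1]$ $(1\le p\le\infty)$}, Math. USSR-Izv. \textbf{11} (1977), 725--748.

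\bibitem{OT} J. Oliva-Maza and Y. Tomilov, \emph{Similarity to contraction semigroups: structural properties, criteria, and applications to control theory}, arXiv:2509.01007.

\bibitem{Osh} S. J. Osher, \emph{Two papers on similarity of certain Volterra integral operators}, Mem. Amer. Math. Soc. \textbf{73} (1967).

\bibitem{Pac} E. W. Packel, \emph{A semigroup analogue of Foguel's counterexample}, Proc. Amer. Math. Soc. \textbf{21} (1969), 240--244.

\bibitem{Rom} G. S. Romashchenko, \emph{On similarity of convolution Volterra operators in Sobolev spaces}, Methods Funct. Anal. Topology \textbf{12} (2006), 286--295.

\bibitem{Sak} L. A. Sakhnovich, \emph{On the reduction of Volterra operators to the simplest form and on inverse problems}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{21} (1957), 235--262.

\bibitem{Sar} D. Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. \textbf{127} (1967), 179--203.

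\bibitem{SNF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic Analysis of Operators on Hilbert Space}, 2nd ed., Springer, New York, 2010.

\end{thebibliography}

\end{document}
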